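\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\bd}{\mathbb B_d}
\newcommand{\fcd}{\mathcal F(\mathbb C^d)}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title[Minimal commutants and Riesz projections]
{Minimal commutants of composition operators in several complex variables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayart, Wang and Yao have determined when the composition operator of a strong Koenigs system has a minimal commutant. We give a short proof of their theorem, based on the compactness of a power of the operator and on its Riesz projections. The proof needs fewer hypotheses, and this also shortens the applications to the Fock and Hardy spaces.
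\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Two algebras are naturally attached to a bounded operator $S$ on a complex Hilbert space $H$. One is its commutant
\[
\{S\}'=\{T\in\BH:\ TS=ST\},
\]
and the other is the closure $\WW(S)$ of the polynomials in $S$ for the weak operator topology. The inclusion $\WW(S)\subset\{S\}'$ always holds, and $S$ is said to have a \emph{minimal commutant} when it is an equality. Classical examples are the Volterra operator \cite{Sa67} and the injective forward weighted shifts \cite{SW}.

For composition operators $C_\varphi f=f\circ\varphi$ on $H^2(\DD)$, Lacruz, Le\'on-Saavedra, Petrovic and Rodr\'{\i}guez-Piazza \cite{LLSR18} settled the case of linear fractional symbols. They also treated univalent symbols whose Koenigs map has a bounded, strictly starlike range. Bayart and Yao \cite{BY} carried these ideas over to Dirichlet series.

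Bayart, Wang and Yao \cite{BWY} then passed to several variables, where a Koenigs map $\sigma$ satisfies $\sigma\circ\varphi=A\circ\sigma$ for a matrix $A$. Their main theorem concerns what they call strong Koenigs systems. It says that $C_\varphi$ has a minimal commutant exactly when the eigenvalues of $A$ satisfy no multiplicative relation and $A$ is either diagonalizable or has a single nontrivial Jordan block, of size two. The same conditions govern cyclicity on the Fock space \cite{BT}. The core of their proof is an explicit polynomial approximation. It requires a description of the generalized eigenspaces of $C_\varphi$ and of their commutants, an interpolation lemma derived from Mergelyan's theorem, von Neumann's inequality, and four error estimates.

\smallskip

We prove this theorem without any of these tools (Theorem \ref{thm:main}). Let $E_nf$ be the part of degree $n$ in the expansion of $f$ in powers of $\sigma$. A one-line estimate shows that some power of $C_\varphi$ is compact. Under the conditions on $A$, the operator $E_n$ is then a Riesz projection of $C_\varphi$, and so belongs to $\WW(C_\varphi)$. On the range of $E_n$ the problem is finite-dimensional, which gives $TE_n\in\WW(C_\varphi)$ for every $T\in\{C_\varphi\}'$. Finally, $T$ is recovered from $\sum_n w^nTE_n$ by continuing analytically from $w=0$ towards $w=1$.

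Of the five conditions that define a strong Koenigs system, two are never used, and two others serve only to make a power of $C_\varphi$ compact. This compactness is immediate in the examples of \cite{BWY}, which we recover in Sections \ref{sec:fock} and \ref{sec:hardy}.

Several ingredients are borrowed. The necessity argument, with its quadratic eigenvectors, is essentially that of \cite[Theorem 3.1]{BWY}. The final continuation in $w$ is also taken from \cite{BWY}, which builds here on \cite{LLSR18,BY}. The estimate in Lemma \ref{lem:compact} is the monomial case of one in the proof of \cite[Proposition 4.5]{BWY}. In one variable, the spectral projections attached to the Koenigs map were studied by Arendt, C\'elari\`es and Chalendar \cite{ACC}, and compactness of a power is deduced from a property of the Koenigs map in \cite[Section 3]{BY}. Polynomial approximation of spectral projections is applied to commutants of direct sums by Wang and Yao \cite[Section 2]{WY}. Our contribution is the observation that classical Riesz theory replaces the whole approximation argument of \cite{BWY}.

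\smallskip

{\bf Notation.} We write $\spec(S)$ for the spectrum of $S$, $\rho(A)$ for the spectral radius of $A$, and $k_z$ for the reproducing kernel at $z$. Multi-index notation is used throughout, and $\mathcal G_n$ is the space of homogeneous polynomials of degree $n$ on $\CC^d$.

\section{Preliminaries}

\subsection{Some standard facts}

We use the following three classical results.
\begin{enumerate}
\item[(F1)] Let $S$ act on a finite-dimensional space. Every operator commuting with $S$ is a polynomial in $S$ if and only if $S$ is \emph{nonderogatory}, that is, all its eigenspaces are lines \cite[Corollary 4.4.18]{HJ91}.
\item[(F2)] The spectrum of a compact operator has no nonzero limit point \cite[Theorem III.6.26]{Kato}. By the spectral mapping theorem, the same is true of an operator having a compact power.
\item[(F3)] A function $F$ from a plane domain to $\BH$ is holomorphic in norm as soon as $w\mapsto\langle F(w)f,g\rangle$ is holomorphic for all $f,g\in H$ \cite[Theorem III.3.12]{Kato}.
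\end{enumerate}
We shall apply the identity theorem twice, in the following form.

\begin{lemma}\label{lem:cont}
Let $S\in\BH$, let $\Omega\subset\CC$ be a domain and let $F:\Omega\to\BH$ be holomorphic. If $F$ maps some nonempty open set into $\WW(S)$, then $F(\Omega)\subset\WW(S)$.
\end{lemma}

\begin{proof}
The subspace $\WW(S)$ is norm closed. The image of $F$ in the Banach space $\BH/\WW(S)$ is holomorphic and vanishes on a nonempty open set, hence on $\Omega$.
\end{proof}

\subsection{Polynomial eigenvectors}

Let $A$ be a $d\times d$ complex matrix with $\hat d$ Jordan blocks, and let $\lambda_i$ be the eigenvalue of the $i$-th block. We call $A$ \emph{admissible} if it satisfies the two conditions of \cite{BWY}:
\begin{enumerate}
\item[(A1)] all the blocks have size $1$, except possibly for one block of size $2$;
\item[(A2)] the numbers $\lambda^\beta$, $\beta\in\ZZ_+^{\hat d}$, are pairwise distinct.
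\end{enumerate}
Note that (A2) forces every $\lambda_i$ to be nonzero.

\begin{lemma}\label{lem:alg}
The matrix $A$ is admissible if and only if every eigenspace of the map $C_A:P\mapsto P\circ A$ on $\CC[z_1,\dots,z_d]$ is a line.
\end{lemma}

\begin{proof}
On linear forms, $C_A$ has the same Jordan form as $A$. Choose a Jordan basis of linear forms, and let $x_i$ be the eigenvector of the $i$-th block. If $\lambda_i\neq0$, we rescale the following vectors $y_i,v_i$ of that block, when they exist, so that
\[
C_Ax_i=\lambda_ix_i,\qquad C_Ay_i=\lambda_i(y_i+x_i),\qquad C_Av_i=\lambda_i(v_i+y_i).
\]

Suppose that $A$ is admissible. If it is diagonalizable, the monomials $x^\beta$ form a basis of eigenvectors with distinct eigenvalues, and we are done. Otherwise, let the first block be the one of size $2$. The rational function $t=y_1/x_1$ satisfies $t\circ A=t+1$. Substituting $y_1=x_1t$, we write any polynomial $P$ uniquely as a finite sum $\sum_\beta x^\beta q_\beta(t)$, where the $q_\beta$ are polynomials in one variable. The equation $C_AP=\mu P$ becomes
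\[
\lambda^\beta q_\beta(t+1)=\mu\, q_\beta(t)\qquad\text{for all }\beta\in\ZZ_+^{\hat d}.
\]
If $q_\beta\neq0$, the leading coefficients give $\mu=\lambda^\beta$. Then $q_\beta$ is periodic, hence constant. By (A2) this happens for at most one $\beta$, so $P$ is a multiple of the corresponding $x^\beta$.

Conversely, suppose that all the eigenspaces are lines. The $x^\beta$ are linearly independent eigenvectors with eigenvalues $\lambda^\beta$, so (A2) holds. If two blocks $i\neq j$ had size at least $2$, then $x_ix_j$ and $x_iy_j-x_jy_i$ would be independent eigenvectors for $\lambda_i\lambda_j$. If the $i$-th block had size at least $3$, then $x_i^2$ and $y_i^2-x_iy_i-2x_iv_i$ would be independent eigenvectors for $\lambda_i^2$. Thus (A1) holds.
\end{proof}

\section{Minimal commutants: Necessity}

Let $H$ be a reproducing kernel Hilbert space of holomorphic functions on a domain $\UU\subset\CC^d$. We assume that $0\in\UU$ and that $H$ contains the polynomials. Let $\varphi$ be a holomorphic self-map of $\UU$ with $C_\varphi$ bounded on $H$, and put $A=\varphi'(0)$. Following \cite{BWY}, we call $(H,\varphi)$ a \emph{Koenigs system} if there is an injective holomorphic map $\sigma:\UU\to\CC^d$ such that
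\[
\sigma\circ\varphi=A\circ\sigma,\qquad 0\in\sigma(\UU),\qquad \sigma^\alpha\in H\ \text{ for all }\alpha\in\ZZ_+^d.
\]
Such a map is biholomorphic onto the open set $\sigma(\UU)$. Hence $C_\sigma:P\mapsto P\circ\sigma$ is injective on polynomials, and $C_\varphi C_\sigma=C_\sigma C_A$. We put $\mathcal F_n=C_\sigma(\mathcal G_n)\subset H$. For $f\in H$, let $\sum_nP_n(f)$, with $P_n(f)\in\mathcal G_n$, be the Taylor series of $f\circ\sigma^{-1}$ at $0$, and define
\[
E_nf=P_n(f)\circ\sigma.
\]

\begin{lemma}\label{lem:proj}
Each $E_n$ is a bounded projection onto $\mathcal F_n$ that commutes with $C_\varphi$, and $E_mE_n=0$ for $m\neq n$. Moreover, for $X,Y\in\BH$,
\begin{equation}\label{eq:sep}
E_mX=E_mY\ \text{ for all }m\quad\Longrightarrow\quad X=Y.
\end{equation}
\end{lemma}

\begin{proof}
By the uniform boundedness principle, the evaluations at the points of a compact subset of $\UU$ are uniformly bounded on $H$. By Cauchy's estimates, each Taylor coefficient of $f\circ\sigma^{-1}$ is therefore a bounded functional of $f$, and $E_n$ is bounded. Uniqueness of the Taylor series shows that $E_m$ is the identity on $\mathcal F_m$ and vanishes on $\mathcal F_n$ for $n\ne m$. Since $f\circ\varphi\circ\sigma^{-1}=f\circ\sigma^{-1}\circ A$, we have $P_n(f\circ\varphi)=P_n(f)\circ A$, that is, $E_nC_\varphi=C_\varphi E_n$. Finally, a function annihilated by every $E_m$ vanishes near $\sigma^{-1}(0)$, hence on $\UU$. This gives \eqref{eq:sep}.
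\end{proof}

\begin{theorem}\label{thm:nec}
If $(H,\varphi)$ is a Koenigs system and $C_\varphi$ has a minimal commutant, then $A$ is admissible.
\end{theorem}

\begin{proof}
Fix $N$, and let $V$ be the range of the projection $Q=E_0+\dots+E_N$. If an operator $R$ on $V$ commutes with $C_\varphi|_V$, then $RQ\in\{C_\varphi\}'=\WW(C_\varphi)$. Restricting to $V$, we see that $R$ is a limit of polynomials in $C_\varphi|_V$. As $\dim V<\infty$, it is itself such a polynomial. By (F1), $C_\varphi|_V$ is nonderogatory. It is similar, through $C_\sigma$, to $C_A$ acting on the polynomials of degree at most $N$. Since $N$ is arbitrary, Lemma \ref{lem:alg} applies.
\end{proof}

\section{Minimal commutants: Sufficiency}

\subsection{Strong Koenigs systems}

In \cite{BWY}, a Koenigs system is called \emph{strong} when it satisfies five conditions (SK1)--(SK5). The first two bound the reproducing kernels and the terms of certain local expansions, and we shall not need them. The other three are as follows, with the norm of $H$ on both $\mathcal G_n$ and $\mathcal F_n$.
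\begin{enumerate}
\item[(SK3)] For some $C,M>0$ and all $n$, the map $C_\sigma:\mathcal G_n\to\mathcal F_n$ and its inverse have norm at most $CM^n$.
\item[(SK4)] For some $C>0$, some $a\in(0,1)$ and all $n$, the map $C_A:\mathcal G_n\to\mathcal G_n$ has norm at most $Ca^n$.
\item[(SK5)] There is a plane domain $\Omega\supset[0,1)$ such that, for $w\in\Omega$, we have $w\sigma(\UU)\subset\sigma(\UU)$ and the map $\varphi_w=\sigma^{-1}(w\sigma)$ induces an operator $C_{\varphi_w}\in\BH$. The functions $w\mapsto\langle C_{\varphi_w}f,g\rangle$, $f,g\in H$, are holomorphic on $\Omega$, and $\sup_{0\le w<1}\|C_{\varphi_w}\|<\infty$.
\end{enumerate}

\begin{lemma}\label{lem:series}
If a Koenigs system satisfies {\normalfont(SK5)}, then for all $w$ near $0$,
\begin{equation}\label{eq:series}
C_{\varphi_w}=\sum_{n\geq0}w^nE_n,
\end{equation}
with convergence in operator norm.
\end{lemma}

\begin{proof}
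By (F3), $C_{\varphi_w}$ has a norm convergent expansion $\sum_nw^nB_n$ near $0$. Since $(C_{\varphi_w}f)\circ\sigma^{-1}(u)=f\circ\sigma^{-1}(wu)$, we have $E_mC_{\varphi_w}=w^mE_m$. Comparing coefficients gives $E_mB_n=E_mE_n$ for all $m,n$, and so $B_n=E_n$ by \eqref{eq:sep}.
\end{proof}

\begin{lemma}\label{lem:compact}
If a Koenigs system satisfies {\normalfont(SK3)--(SK5)}, then some power of $C_\varphi$ is compact.
\end{lemma}

\begin{proof}
Because \eqref{eq:series} converges for some $w\neq0$, we can choose $C$ and $M$ for which (SK3), (SK4) and $\|E_n\|\leq CM^n$ all hold. On $\mathcal F_n$ we have $C_\varphi^k=C_\sigma C_A^kC_\sigma^{-1}$, so
\[
\|C_\varphi^kE_n\|\leq (CM^n)^3(Ca^n)^k=C^{k+3}(M^3a^k)^n.
\]
Take $k$ with $M^3a^k<1$. Then $K=\sum_nC_\varphi^kE_n$ is a norm convergent series of finite rank operators, so it is compact. Since $E_mK=E_mC_\varphi^k$ for all $m$, we get $K=C_\varphi^k$ from \eqref{eq:sep}.
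\end{proof}

\subsection{The main theorem and its proof}

The following statement contains \cite[Theorem 4.3]{BWY}.

\begin{theorem}\label{thm:main}
Let $(H,\varphi)$ be a strong Koenigs system or, more generally, a Koenigs system satisfying {\normalfont(SK5)} for which some power of $C_\varphi$ is compact. Then $C_\varphi$ has a minimal commutant if and only if $A$ is admissible.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compact} it suffices to treat the more general case, and necessity is Theorem \ref{thm:nec}. Suppose that $A$ is admissible. Write $S=C_\varphi$, $\WW=\WW(S)$ and $S_n=S|_{\mathcal F_n}$. The operator $S_n$ is similar to $C_A|_{\mathcal G_n}$, so it is invertible because $A$ is. By Lemma \ref{lem:alg}, each $S_n$ is nonderogatory and the finite sets $\spec(S_n)$ are pairwise disjoint. They consist of nonzero eigenvalues of $S$. Let $T\in\{S\}'$.

\smallskip
\noindent{\bf Step 1: $E_n\in\WW$.}
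By (F2), $\spec(S)$ is countable, so its complement is connected. For $|\zeta|>\|S\|$ the Neumann series shows that $(\zeta-S)^{-1}\in\WW$. By Lemma \ref{lem:cont}, this holds for every $\zeta\notin\spec(S)$.

Again by (F2), the points of $\spec(S_n)$ are isolated in $\spec(S)$. Let $\Gamma$ be the union of small, disjoint, positively oriented circles around them, enclosing no other point of $\spec(S)$. Then
\[
R=\frac1{2\pi i}\int_\Gamma(\zeta-S)^{-1}\,d\zeta\in\WW .
\]
The contour $\Gamma$ surrounds all of $\spec(S_m)$ if $m=n$, and none of it if $m\neq n$. As $E_m$ commutes with $S$, it follows that
\[
E_mR=\left(\frac1{2\pi i}\int_\Gamma(\zeta-S_m)^{-1}\,d\zeta\right)E_m=E_mE_n
\]
for all $m$. Thus $R=E_n$ by \eqref{eq:sep}.

\smallskip
\noindent{\bf Step 2: $TE_n\in\WW$.}
The operator $T$ commutes with every element of $\WW$, in particular with $E_n$. So it leaves $\mathcal F_n$ invariant, and its restriction commutes with $S_n$. By (F1), there is a polynomial $p$ with $TE_n=p(S)E_n$, and this operator lies in $\WW$.

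\smallskip
\noindent{\bf Step 3: $T\in\WW$.}
For $w$ near $0$, Step 2 and \eqref{eq:series} give
\[
TC_{\varphi_w}=\sum_{n\ge0}w^nTE_n\in\WW.
\]
By (F3) and Lemma \ref{lem:cont}, $TC_{\varphi_w}\in\WW$ for all $w\in\Omega$. Now let $w\to1$ in $[0,1)$. For $f\in H$ and $z\in\UU$,
\begin{equation}\label{eq:kernel}
\langle C_{\varphi_w}f,k_z\rangle=f\circ\sigma^{-1}(w\sigma(z)),
\end{equation}
which tends to $f(z)=\langle f,k_z\rangle$. The kernels span a dense subspace and $\|C_{\varphi_w}\|$ stays bounded, so $C_{\varphi_w}\to I$ in the weak operator topology. Hence $TC_{\varphi_w}\to T$ in that topology, and $T\in\WW$.
\end{proof}

\begin{remark}\label{rem:holo}
The holomorphy required in (SK5) is automatic when $\|C_{\varphi_w}\|$ is locally bounded on $\Omega$. Indeed, \eqref{eq:kernel} gives it when $g$ is a linear combination of kernels, and the general case follows by locally uniform convergence.
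\end{remark}

\section{Application to the Fock space}\label{sec:fock}

\subsection{Framework}

The Fock space $\fcd$ consists of the entire functions that are square integrable for the standard Gaussian measure, whose density is $(2\pi)^{-d}e^{-|z|^2/2}$. Carswell, MacCluer and Schuster \cite{CMS} proved that, if $\psi(z)=Az+B$ with $\|A\|<1$, then $C_\psi$ is compact on $\fcd$ and
\[
\|C_\psi\|=\exp\left(\tfrac14\big(|z_0|^2-|Az_0|^2+|B|^2\big)\right),\qquad z_0=(I-A^*A)^{-1}A^*B.
\]
For $A=wI$ with $|w|<1$, this norm equals $\exp\big(|B|^2/(4-4|w|^2)\big)$.

\subsection{Statement and proof}

\begin{theorem}[{\cite[Theorem 5.2]{BWY}}]
Suppose that $\varphi(z)=Az+B$, that $\rho(A)<1$ and that $C_\varphi$ is bounded on $\fcd$. Then $C_\varphi$ has a minimal commutant if and only if $A$ is admissible.
\end{theorem}

\begin{proof}
With $\xi=(I-A)^{-1}B$, the map $\sigma(z)=z-\xi$ makes $(\fcd,\varphi)$ a Koenigs system. The $k$-th iterate of $\varphi$ has linear part $A^k$, so $C_\varphi^k$ is compact for large $k$. For $w\in\Omega=\DD$ we have $\varphi_w(z)=wz+(1-w)\xi$ and
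\[
\|C_{\varphi_w}\|=\exp\left(\frac{|1-w|^2|\xi|^2}{4(1-|w|^2)}\right).
\]
This is locally bounded on $\DD$ and bounded on $[0,1)$. Remark \ref{rem:holo} gives (SK5), and Theorem \ref{thm:main} applies.
\end{proof}

\section{Application to the Hardy spaces of the ball and polydisc}\label{sec:hardy}

In this section $\UU$ is the ball $\bd$ or the polydisc $\DD^d$, $H=H^2(\UU)$, and $\sigma$ is bounded. In particular, every $\sigma^\alpha$ lies in $H$. If $\rho(A)<1$, then $A^k\sigma\to0$ uniformly on $\UU$, so for large $k$ the iterate $\sigma^{-1}(A^k\sigma)$ of $\varphi$ maps $\UU$ into a compact subset of $\UU$. By Montel's theorem, $C_\varphi^k$ is then compact. To apply Theorem \ref{thm:main}, it remains only to check (SK5).

We use Littlewood's inequality \cite[Chapter 3]{CM}: for every holomorphic self-map $\psi$ of $\DD$, the norm of $C_\psi$ on $H^2(\DD)$ satisfies
\begin{equation}\label{eq:little}
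\|C_\psi\|^2\leq\frac{1+|\psi(0)|}{1-|\psi(0)|}.
\end{equation}
For $0\le r<1$, we let $\Omega_r=\{w\in\CC:\ |w|+r|1-w|<1\}$. This set is open and convex, and it contains $[0,1)$.

\subsection{The ball}

Linear fractional self-maps of $\bd$ induce bounded composition operators on $H^2(\bd)$ \cite{CMlfm}. Those considered below are called loxodromic in \cite{BWY}.

\begin{theorem}[{\cite[Theorem 6.1]{BWY}}]
Let $\varphi(z)=Az/(1+\langle z,c\rangle)$ be a self-map of $\bd$ such that $\rho(A)<1$ and $p=(I-A^*)^{-1}c$ lies in $\bd$. Then $C_\varphi$ has a minimal commutant on $H^2(\bd)$ if and only if $A$ is admissible.
\end{theorem}

\begin{proof}
The map $\sigma(z)=z/(1+\langle z,p\rangle)$ is bounded and injective on $\bd$. It satisfies $\sigma\circ\varphi=A\circ\sigma$ because $A^*p+c=p$. For $w\in\Omega_{|p|}$, the map
\[
\varphi_w(z)=\frac{wz}{1+(1-w)\langle z,p\rangle}
\]
sends $\bd$ into itself and satisfies $\sigma\circ\varphi_w=w\sigma$. It also fixes $0$ and maps each disc $\DD\zeta$, $|\zeta|=1$, into itself. Now $\|f\|^2$ is the mean over the unit sphere of the squared $H^2(\DD)$ norms of the slice functions $t\mapsto f(t\zeta)$. Applying \eqref{eq:little} on each slice gives $\|C_{\varphi_w}\|\leq1$, and (SK5) follows from Remark \ref{rem:holo}.
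\end{proof}

\subsection{The polydisc}

\begin{theorem}[{compare \cite[Theorem 6.2]{BWY}}]
Let $\varphi(z)=Az+b$ be a self-map of $\DD^d$ with a fixed point $\xi\in\DD^d$. Suppose that $\rho(A)<1$ and that $C_\varphi$ is bounded on $H^2(\DD^d)$. Then $C_\varphi$ has a minimal commutant if and only if $A$ is admissible.
\end{theorem}

\begin{proof}
Take $\sigma(z)=z-\xi$ and $r=\max_j|\xi_j|$. For $w\in\Omega_r$, the map $\varphi_w(z)=wz+(1-w)\xi$ acts on each coordinate as a self-map of $\DD$. So $C_{\varphi_w}$ is a tensor product of $d$ composition operators on $H^2(\DD)$, and \eqref{eq:little} yields
\[
\|C_{\varphi_w}\|^2\leq\left(\frac{1+r|1-w|}{1-r|1-w|}\right)^{d}.
\]
This is locally bounded on $\Omega_r$ and bounded on $[0,1)$, so (SK5) follows from Remark \ref{rem:holo}.
\end{proof}

\begin{remark}
The hypothesis $\xi\in\DD^d$ is used in the proof of \cite[Theorem 6.2]{BWY}, although it is absent from the statement there. It cannot be dropped. For $d=1$ and $\varphi(z)=(1+z)/2$, the matrix $A=1/2$ is admissible. The function $g(z)=(1-z)^{2\pi i/\log2}$ is bounded on $\DD$ and satisfies $g\circ\varphi=g$, so multiplication by $g$ commutes with $C_\varphi$. This operator does not leave the space of constants invariant, whereas every element of $\WW(C_\varphi)$ does.
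\end{remark}

\end{document}
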